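# The parametrix in microlocal maximal hypoellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohsen attached a multi-graded pseudo-differential calculus to vector fields satisfying Hörmander's condition. He showed that injectivity of the principal symbol on the Helffer–Nourrigat cone characterizes microlocal maximal hypoellipticity in $L^2$, and asked whether the parametrix belongs to the calculus. We prove that it does, for any number of parameters and any complex order. The main step is that operators of order $0$ are stable under smooth functional calculus. We also prove that the same symbol condition characterizes microlocal maximal hypoellipticity in $L^p$, for each $p\in\,]1,\infty[$ separately. An example shows that the standing hypothesis of weak commutativity cannot be removed.

## Introduction

Let $M$ be a smooth manifold, and $X_1,\dots,X_n$ vector fields with weights $a_1,\dots,a_n$ which satisfy Hörmander's condition. In [M], Mohsen constructs a bi-graded calculus in which a classical pseudo-differential operator of order $m$ has order $(m,0)$ and $X_i$ has order $(0,a_i)$. More generally, he constructs a calculus $\Psi^k(M)$, $k\in\mathbb C^\nu$, for every weakly commutative $\nu$-graded sub-Riemannian structure. We work in this generality.

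To each $\gamma=(\xi,x)\in T^*M\setminus0$ is attached a set $\widehat{\mathrm{HN}}_\gamma$ of irreducible unitary representations of a nilpotent group, the non-singular Helffer–Nourrigat cone. An operator $P\in\Psi^k(M)$ has a principal symbol $\sigma^k(P,\pi,x)$, which acts on the smooth vectors of $\pi\in\widehat{\mathrm{HN}}_\gamma$. Put
$$\Gamma(P)=\{\gamma=(\xi,x):\ \sigma^k(P,\pi,x)\text{ is injective on }C^\infty(\pi)\text{ for all }\pi\in\widehat{\mathrm{HN}}_\gamma\}.$$
By the main theorem of [M], this is the largest cone on which $P$ is microlocally maximally hypoelliptic in the $L^2$ Sobolev scale. That theorem settles the microlocal conjecture of Helffer and Nourrigat [HN], whose local form was proved in [AMY]. It also provides a parametrix with the expected action on the $L^2$ Sobolev spaces. Whether the parametrix lies in $\Psi^{-k}(M)$ is left open in [M, Introduction and Remark 4.5.4]. We answer this question.

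Write $\mathrm{WF}'(A)$ for the set of $(\xi,x)$ such that $(\xi,-\xi;x,x)$ is in the wave-front set of the kernel of $A$. For $s\in\mathbb R^\nu$ and $1<p<\infty$, let
$$H^{s,p}_{\rm loc}(M)=\{w\in C^{-\infty}(M):Aw\in L^p_{\rm loc}(M)\text{ for all }A\in\Psi^s(M)\}.$$
We write $\gamma\notin\mathrm{WF}_{s,p}(w)$ if $\gamma\notin\mathrm{WF}(w-w')$ for some $w'\in H^{s,p}_{\rm loc}(M)$. For $p=2$ these are the spaces and wave-front sets of [M].

**Theorem A.** *Let $k\in\mathbb C^\nu$ and $P\in\Psi^k(M)$.*

*i. For every closed cone $\Gamma'\subseteq\Gamma(P)$ there exists $Q\in\Psi^{-k}(M)$ such that*
$$\mathrm{WF}'(QP-1)\cap\Gamma'=\emptyset .$$
*If moreover $\Gamma'\subseteq\Gamma(P^*)$, then also $\mathrm{WF}'(PQ-1)\cap\Gamma'=\emptyset$.*

*ii. For $\gamma\in T^*M\setminus0$ the following are equivalent:*

- *(a) $\gamma\in\Gamma(P)$.*
- *(b) There exists $Q\in\Psi^{-k}(M)$ with $\gamma\notin\mathrm{WF}'(QP-1)$.*
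- *(c) For all $p\in\,]1,\infty[$ and all $s\in\mathbb R^\nu$,*
$$\gamma\in\mathrm{WF}_{s,p}(Pw)\iff\gamma\in\mathrm{WF}_{s+\Re k,\,p}(w),\qquad\forall w\in C^{-\infty}(M).$$
- *(d) The equivalence in (c) holds for one pair $(s,p)$.*

**Theorem B.** *Suppose that $M$ is compact. If $T\in\Psi^0(M)$ is self-adjoint and $\phi\in C^\infty(\mathbb R)$, then $\phi(T)\in\Psi^0(M)$.*

**Remarks.**

1. For $p=2$, the equivalence of (a), (c) and (d) is the theorem of [M]. Our proof of Theorem A uses that theorem. Our proof of Theorem B does not.
2. If $\Gamma(P)=\Gamma(P^*)=T^*M\setminus0$, a parametrix is unique modulo smoothing operators. So the one constructed in [M] is itself in $\Psi^{-k}(M)$.
3. The operator $Q$ lies in the given calculus even when this calculus does not contain the classical one.
4. Without weak commutativity, injectivity of the symbol does not imply the maximal estimate, even for differential operators and $p=2$. See Section 2.5.

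**Corollary.** *Let $P,P''\in\Psi^k(M)$ with $P''$ compactly supported. Let $\chi$ be a classical operator of order $0$ with $\mathrm{WF}'(\chi)\subseteq\Gamma(P)$. There is $R\in C_c^\infty(M\times M)$ such that for all $1<p<\infty$,*
$$\|\chi P''w\|_{L^p}\le C_p\|Pw\|_{L^p}+\|Rw\|_{L^p},\qquad\forall w\in C_c^\infty(M).$$

*Proof.* Take $\Gamma'=\mathrm{WF}'(\chi)$ and $R=\chi P''(1-QP)$. The operator $\chi P''Q$ is bounded on $L^p$ by Theorem 2.6. ∎

For the Heisenberg calculus, and more generally on filtered manifolds, inverses of symbols are supplied by the theorem of Christ, Geller, Głowacki and Polin [CGGP]. See [DH] for the resulting parametrices, and [Sz, Theorem 2.9 and the remarks after it] for the functional calculus in that setting. Stokolosa [Sto] extended the inversion theorem to product kernels. These results require invertibility on the whole group, whereas the Helffer–Nourrigat cone is in general a proper subset of its dual.

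For arbitrary Hörmander vector fields, Street [Str] constructs parametrices of maximally subelliptic differential operators in a class of singular integrals defined by estimates. The passage from $L^2$ to $L^p$ in maximal inequalities is due to him. Zhang [Z] treats spectral multipliers in the same class. Such estimates do not give the polyhomogeneous structure required for membership in $\Psi^{-k}(M)$.

The usual construction of a parametrix meets two obstacles here. The symbol can only be inverted on the cone. Also, an operator whose symbol vanishes on the cone is only known to be compact, not to have lower order. Our argument avoids both and has three parts.

1. **A larger algebra of symbols.** The quotient $\Psi^0(M)/\Psi^{\prec0}(M)$ is the image of an algebra $\mathcal B$ of smooth families of homogeneous convolution operators on one fixed group. For self-adjoint $a\in\mathcal B$, the exponential $e^{isa}$ grows polynomially. This rests on the tame estimate of [CGGP] and [Sto], which we reprove in the form we need, and on a doubling argument familiar from differential norms [BC].
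2. **Functional calculus.** A Volterra series carries the polynomial growth over to $e^{isT}$. Fourier inversion, as in Dixmier's functional calculus [D], then gives Theorem B. The parametrix is built from a function of an operator of order $0$.
3. **The $L^p$ theory.** Boundedness reduces to one-parameter Calderón–Zygmund theory. Conversely, a null vector of the symbol gives a solution of polynomial growth on a tangent cone. We cut it off as in Shnol's theorem and move it to $M$ with Mohsen's groupoid.

**Organization of the article.** Chapter 1 lists what we take from [M]. Chapter 2 states the intermediate results and contains the example. Chapter 3 contains the proofs.

## 1. The multi-graded calculus

**Conventions and notations.** We fix a Riemannian density $dx$ on $M$ and identify half-densities with functions. Operators are scalar and properly supported, and $\equiv$ means equality modulo smoothing operators. We write $e_i$ for the standard basis of $\mathbb Z^\nu$, $\underline1=\sum e_i$, and $l\succeq k$ if $l-k\in\mathbb Z_+^\nu$. Operations on $\mathbb R_+^\nu=[0,\infty[^\nu$ are coordinatewise. Put
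$$t^k=\prod t_i^{k_i},\qquad d^\times t=\prod \frac{dt_i}{t_i},\qquad\mu(t)=\prod\min(t_i,t_i^{-1}).$$
Integrals in $d^\times t$ are over $]0,\infty[^\nu$ unless otherwise indicated.

### 1.1 The operators

A $\nu$-graded sub-Riemannian structure is an increasing family $(\mathcal F^k)_{k\in\mathbb Z_+^\nu}$ of finitely generated modules of vector fields such that $\mathcal F^0=0$, $[\mathcal F^k,\mathcal F^l]\subseteq\mathcal F^{k+l}$, and $\mathcal F^{Ne_i}$ contains all vector fields for large $N$. It is *weakly commutative* if $\mathcal F^k=\sum_i\mathcal F^{k_ie_i}$. We assume this everywhere except in Section 2.5. The space $\mathrm{DO}^l$ is spanned by products of functions and of vector fields whose degrees have sum $\preceq l$.

Fix a graded Lie basis $(V,\natural)$ as in [M, Lemma 3.7.1]. Thus $V=V_1\oplus\dots\oplus V_\nu$ is a direct sum of positively graded nilpotent Lie algebras. The linear map $\natural$ sends the elements of $V_i$ of degree $\le d$ to generators of $\mathcal F^{de_i}$. We write $G=\prod G_i$ for $V$ regarded as a group, $\alpha_t$ for its dilations, and $e^vx$ for the time-one flow of $\natural(v)$. Dilations act on distributions by push-forward. Every osculating group is a quotient of $G$, so we regard its representations as representations of $G$.

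Choose Euclidean norms for which the gradings are orthogonal. Let $B_i$ be the closed unit ball of $V_i$, and $B=\prod B_i$.

Suppose that $M$ is compact. Let $W$ be a small symmetric open neighbourhood of $0$ in $V$ on which the differential of $v\mapsto e^vx$, restricted to any $V_i$, is onto for all $x$. Let $\mathcal D$ be the space of smooth compactly supported functions on $\{(v,x,t)\in V\times M\times\mathbb R_+^\nu:\alpha_tv\in W\}$. For $f\in\mathcal D$ put $f_x=f(\cdot,x,0)$, and define $\mathrm{Op}_t(f)$ by
$$\int_M(\mathrm{Op}_t(f)u)\,\varphi\,dx=\iint f(v,x,t)\,u(x)\,\varphi(e^{\alpha_tv}x)\,dv\,dx.\tag{1.1}$$
For $t\ne0$ its kernel is smooth, jointly with $t$. By Minkowski's inequality, its norm on $L^p$ is at most $C\sup|f|$, where $C$ depends only on the support of $f$.

Near $t=0$, the families (1.1) are the invariant functions of [M]. The half-density convention used there multiplies $f$ by the square root of a Jacobian, which equals $1$ at $t=0$. The definition in [M, Section 4.1], which is modelled on [DS], can therefore be stated as follows. The space $\Psi^k(M)$ is spanned by the smoothing operators and the operators
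$$\int t^{l-k}D\,\mathrm{Op}_t(g)\,d^\times t,\qquad g\in\mathcal D,\quad D\in\mathrm{DO}^l,\quad \Re k_i<l_i\ \text{ for all } i.\tag{1.2}$$
We put $\mathcal J_n=\sum_{\tau\in\mathbb Z_+^\nu,\,|\tau|=n}\Psi^{-\tau}(M)$. So $\mathcal J_0=\Psi^0(M)$ and $\mathcal J_1=\Psi^{\prec0}(M)$.

For $r\in\,]0,\infty[^\nu$, let $f^r(\cdot,x,t)=\alpha_r(f(\cdot,x,rt))$. Then $f^r\in\mathcal D$ and
$$\mathrm{Op}_t(f^r)=\mathrm{Op}_{rt}(f).\tag{1.3}$$

### 1.2 Results used from [M]

In (F1), (F3), (F4) and (F8), $M$ is compact.

**(F1) Composition of flows** [M, Lemma 3.2.3, Remark 3.2.4]. There is a smooth $V$-valued map $\psi(v,w,x,t)$, defined on a dilation-invariant neighbourhood of $\{t=0\}$, such that
$$e^{\alpha_t\psi(v,w,x,t)}x=e^{\alpha_tv}e^{\alpha_tw}x,\qquad\psi(v,w,x,0)=v\cdot w,\qquad\psi(0,w,x,t)=w,$$
and $\psi(\alpha_rv,\alpha_rw,x,t/r)=\alpha_r\psi(v,w,x,t)$.

Suppose that $t_i=0$. In the last identity, dilate only the $i$-th parameter and let it tend to $0$. For bounded $v,w$ and small $t$, this gives:
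$$\text{if }t_i=0,\text{ then }\psi(v,w,x,t)\bmod V_i\ \text{ depends on }v,w\text{ only modulo }V_i.\tag{1.4}$$

**(F2) Algebra** [M, Theorem 4.1.3]. One has $\Psi^k\Psi^l\subseteq\Psi^{k+l}$, $(\Psi^k)^*=\Psi^{\bar k}$, $\Psi^{k-e_i}\subseteq\Psi^k$ and $\mathrm{DO}^l\subseteq\Psi^l$. The wave-front sets of the kernels are conormal to the diagonal. Hence, by [Hö, Section 8.2],
$$\mathrm{WF}'(AA')\subseteq\mathrm{WF}'(A)\cap\mathrm{WF}'(A'),\qquad\mathrm{WF}(Aw)\subseteq\mathrm{WF}'(A)\cap\mathrm{WF}(w).$$

**(F3) Boundedness and asymptotic sums** [M, Theorems 4.1.3, 4.1.4, Proposition 5.4.2]. Operators of order $k$ with $\Re k=0$ are bounded on $L^2$. For each $m$, one has $\mathcal J_n\subseteq C^m(M\times M)$ when $n$ is large. Given $Q_j\in\mathcal J_j$, there is $Q\in\mathcal J_0$ with $Q-\sum_{j<n}Q_j\in\mathcal J_n$ for all $n$.

**(F4) Symbols** [M, Section 4.3, Corollary 5.4.8]. The principal symbol respects products and adjoints. Each $\sigma^0(\cdot,\pi,x)$ extends to a unital $*$-representation of the norm closure of $\Psi^0(M)$ which vanishes on compact operators. Suppose that $T$ is a sum of operators (1.2) with $k=0$, and that the sum of the integrands is $\mathrm{Op}_t(f)$ near $t=0$. Then, for $\zeta\in C^\infty(\pi)$,
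$$\sigma^0(T,\pi,x)\zeta=\lim_{R\to\infty}\int_{]0,R]^\nu}\pi(\alpha_rf_x)\zeta\,d^\times r\quad\text{in }C^\infty(\pi).\tag{1.5}$$

**(F5) The extended calculus** [M, Sections 4.6 and 5.7]. Adding one parameter, for which all vector fields have degree $1$, gives a weakly commutative structure. Its operators of order $0$ include $\Psi^0(M)$ and the classical operators of order $0$. Its non-singular representations at $x$ are the $\pi\otimes e^{i\xi}$ with $\xi\neq0$ and $\pi\in\widehat{\mathrm{HN}}_{(\xi,x)}$. At such a representation, $T\in\Psi^0(M)$ has symbol $\sigma^0(T,\pi,x)$, and a classical operator has its classical symbol at $(\xi,x)$.

**(F6) Locality** [M, Section 4.1, Lemma 5.5.1]. Every point has a neighbourhood $U$ on which the structure is isomorphic to the restriction of a weakly commutative structure on a sphere. The operators compactly supported in $U\times U$, and their symbols, depend only on this restriction.

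**(F7) The $L^2$ theorem** [M, Theorems 4.5.3, 5.4.11], based on [M2]. The cone $\Gamma(P)$ is open. Let $M$ be compact. If $T\in\Psi^0(M)$ and $\Gamma(T)=T^*M\setminus0$, then $T$ is left-invertible on $L^2$ modulo compact operators. For each $k$ there is $\Lambda_k\in\Psi^k(M)$ which is an isomorphism $H^{s+\Re k,2}\to H^{s,2}$ for all $s$, and whose symbols are bijective on smooth vectors.

**(F8) Tangent cones and the groupoid** [M, Theorems 2.2.5, 2.3.2, 2.3.5, Propositions 2.5.2, 4.2.4]. A tangent cone at $x$ corresponds to a closed connected subgroup $H\subseteq G$. Each $\pi\in\widehat{\mathrm{HN}}_{(\xi,x)}$ is non-trivial on every $G_i$, and its Kirillov orbit meets $\mathfrak h^\perp$ for some tangent cone $H$ at $x$.

There is a groupoid $\mathbb G$ whose source map is a submersion, and whose unit space projects smoothly and properly to $M\times\mathbb R_+^\nu$. The units $(x,t)\in M\times\,]0,\infty[^\nu$ are dense and have source fibre $M$. Each tangent cone gives a unit $(H,x,0)$ with source fibre $G/H$. The maps $v\mapsto e^{\alpha_tv}x$ and $v\mapsto vH$ assemble into a map to $\mathbb G$ which is a submersion where $\alpha_tv\in W$.

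The source fibres carry a smooth family of positive densities which is proportional to $dx$ on each copy of $M$ and invariant on each $G/H$. To get it, multiply the square of the section $\omega$ of [M, Proposition 2.5.2] by a positive density on the algebroid, pulled back by the source map.

## 2. Symbols, functional calculus and Sobolev spaces

In Sections 2.1–2.3, $M$ is compact.

### 2.1 Homogeneous convolution operators

Let $\mathcal D_0$ be the space of $f\in C_c^\infty(G)$ such that $\int f\,dv_i=0$ for every $i$. Put
$$K(f)=\int\alpha_tf\,d^\times t,\qquad E_i=\partial_{t_i}\alpha_t|_{t=\underline1}.$$
We identify a distribution on $G$ with the operator of left convolution by it.

**Proposition 2.1.** *The space $\Sigma=K(\mathcal D_0)$ is a unital $*$-subalgebra of $\mathcal L(L^2(G))$. It is a Fréchet algebra for a topology finer than the norm topology, and $K:\mathcal D_0\to\Sigma$ is continuous. Moreover:*

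*i. There is a continuous linear map $\kappa:\Sigma\to\mathcal D_0$, with values supported in a fixed compact set, such that $K\circ\kappa=\mathrm{Id}$.*

*ii. If $f\in\mathcal D_0$ is supported in the interior of $B$, then $\kappa K(f)-f=\sum_iE_ih_i$, where $h_i\in\mathcal D_0$ depends linearly and continuously on $f$.*

Let $\mathcal B=C^\infty(M,\Sigma)$. A continuous path from $\mathbb R$ to a Fréchet space is called *tempered* if every continuous seminorm grows at most polynomially along it.

**Proposition 2.2.** *If $a=a^*\in\mathcal B$, then $s\mapsto e^{isa}$ is a smooth tempered path in $\mathcal B$.*

### 2.2 Operators of order 0

Let $\mathcal E$ be the space of $f\in\mathcal D$ which satisfy, for every $i$,
$$\int_{V_i}f(v,x,t)\,dv_i=0\quad\text{whenever }t_i=0.\tag{$C_i$}$$
For $\tau\in\mathbb Z_+^\nu$, let $\mathcal E^\tau=\mathcal E\cap t^\tau\mathcal D$.

If $f\in\mathcal E$ and $u\in C^\infty(M)$, then $t\mapsto\mathrm{Op}_t(f)u\in C^\infty(M)$ is smooth and vanishes on every face $t_i=0$. So
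$$I(f)=\int\mathrm{Op}_t(f)\,d^\times t$$
converges absolutely on $C^\infty(M)$. The same argument, applied to the kernels, shows that $I(f)$ is smoothing if $f$ vanishes near $t=0$. We write $K(f)\in\mathcal B$ for the map $x\mapsto K(f_x)$.

**Proposition 2.3.** *i. For $\tau\in\mathbb Z_+^\nu$, one has $\Psi^{-\tau}(M)=I(\mathcal E^\tau)+C^\infty(M\times M)$.*

*ii. If $\Re k=0$ and $T\in\Psi^k(M)$, then $T\equiv\int t^{-k}\mathrm{Op}_t(f)\,d^\times t$ for some $f\in\mathcal E$. If $k=0$, one can choose $f$ so that (1.5) holds.*

Throughout, $\rho\in C_c^\infty(\mathbb R_+^\nu)$ denotes a function equal to $1$ near $0$, with sufficiently small support. Define
$$\mathrm{Op}:\mathcal B\to\Psi^0(M),\qquad\mathrm{Op}(a)=I\big(\rho(t)\,\kappa(a(x))(v)\big).$$

**Theorem 2.4.** *The map $\mathrm{Op}$ induces a surjective unital $*$-homomorphism $\mathcal B\to\mathcal J_0/\mathcal J_1$.*

We shall not need to know its kernel.

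### 2.3 Functional calculus

Theorem B is deduced from Proposition 2.2 and Theorem 2.4. It has the following consequence.

**Corollary 2.5.** *i. Suppose that $T\in\Psi^0(M)$ has closed range in $L^2$. Then the orthogonal projection $\Pi_T$ onto its kernel is in $\Psi^0(M)$, and $T'T=1-\Pi_T$ for some $T'\in\Psi^0(M)$. If the kernel is finite dimensional, then $\Pi_T$ is smoothing.*

*ii. If $P\in\Psi^k(M)$ is bijective from $H^{\Re k,2}$ to $L^2$, then $P^{-1}\in\Psi^{-k}(M)$. In particular $\Lambda_k^{-1}\in\Psi^{-k}(M)$.*

### 2.4 $L^p$ Sobolev spaces

Let $1<p<\infty$.

**Theorem 2.6.** *i. If $\Re k=0$, the compactly supported elements of $\Psi^k(M)$ are bounded on $L^p(M)$.*

*ii. One has $H^{0,p}_{\rm loc}=L^p_{\rm loc}$. Every $P\in\Psi^k(M)$ maps $H_{\rm loc}^{s+\Re k,p}$ to $H_{\rm loc}^{s,p}$, and $\mathrm{WF}_{s,p}(Pw)\subseteq\mathrm{WF}_{s+\Re k,p}(w)$.*

Let $W^{-1,p}$ denote the classical Sobolev space.

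**Theorem 2.7.** *Let $M$ be compact, and suppose that $T_1,T_2\in\Psi^0(M)$ satisfy*
$$\|w\|_p\le C\big(\|T_1w\|_p+\|T_2w\|_p+\|w\|_{W^{-1,p}}\big),\qquad\forall w\in C^\infty(M).\tag{2.1}$$
*Then, for every $(\xi,x)$ and $\pi\in\widehat{\mathrm{HN}}_{(\xi,x)}$, no non-zero smooth vector is annihilated by both $\sigma^0(T_1,\pi,x)$ and $\sigma^0(T_2,\pi,x)$.*

### 2.5 Example

On $\mathbb R^3$, let $X=\partial_x$, $Y=\partial_y+x\partial_z$ and $Z=\partial_z$. Put
$$\mathcal F^{(1,0)}=\mathcal F^{(2,0)}=\langle X\rangle,\qquad\mathcal F^{(0,1)}=\mathcal F^{(0,2)}=\langle Y\rangle,$$
and let $\mathcal F^k$ consist of all vector fields for every other $k\neq0$. This $2$-graded structure is not weakly commutative.

Each osculating algebra is the direct sum of a Heisenberg algebra and $\mathbb R^4$. The first summand is spanned by $X,Y,Z$ in degrees $(1,0),(0,1),(1,1)$. The second is spanned by $Y,Z$ in degree $(3,0)$ and $X,Z$ in degree $(0,3)$.

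Consider the nine products $AA'$ with
$$A\in\{X^3,Y,Z\}\subseteq\mathrm{DO}^{(3,0)},\qquad A'\in\{Y^3,X,Z\}\subseteq\mathrm{DO}^{(0,3)}.$$
Replace $X^3Y^3$ by $D_0=(XY+YX)^3$, and call the other eight $D_1,\dots,D_8$. Let $D=\sum D_j^*D_j\in\mathrm{DO}^{(6,6)}$. Its symbol is obtained by substituting in this expression the classes of the vector fields in the osculating algebra.

Call *singular* the characters fixed by one of the two one-parameter groups of dilations. By homogeneity, every symbol of order $(6,6)$ vanishes on them.

**Proposition 2.8.** *The symbol of $D$ is injective on the smooth vectors of every non-singular irreducible unitary representation. However, the estimate $\|Z^6u\|_2\le C(\|Du\|_2+\|u\|_2)$ fails on $C_c^\infty(U)$ for every neighbourhood $U$ of $0$, although $Z^6\in\mathrm{DO}^{(6,6)}$.*

*Proof.* A smooth null vector of the symbol of $D$ is annihilated by the symbols of all the $D_j$. In an infinite-dimensional representation, $XY+YX$ acts as a non-zero multiple of $2s\partial_s+1$, which is injective on $\mathcal S(\mathbb R)$. At a character, the symbols of the $D_j$ are, up to non-zero constants, the nine products of a symbol of some $A$ and a symbol of some $A'$. They all vanish only if the three symbols of one family vanish. In that case the character is singular.

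Now let $u=\lambda^{1/4}e^{i\lambda z}\varphi(\lambda^{1/2}x)\theta(y,z)$ with $\varphi,\theta$ test functions, and let $\lambda\to\infty$. In the variable $s=\lambda^{1/2}x$, the fields $X,Y,Z$ act to leading order as $\lambda^{1/2}\partial_s$, $i\lambda^{1/2}s$, $i\lambda$. So $\|D_j^*D_ju\|_2=O(\lambda^5)$ for $j\geq1$. Dividing the estimate by $\lambda^6$, we would get $\|\varphi\|_2\le C\|(2s\partial_s+1)^6\varphi\|_2$. This fails for $\varphi(s)=s^{-1/2}\beta(\epsilon\log s)$ on $s>0$, where $0\neq\beta\in C_c^\infty(\mathbb R)$ and $\epsilon\to0$. ∎

## 3. Proofs of the results in Chapter 2

### 3.1 Proofs of the results in Section 2.1

We use the following lemma to reduce statements to one parameter.

**Lemma 3.1.** *Let $U_i$ be open subsets of Euclidean spaces or of closed half-spaces, and $\ell_i$ non-zero continuous linear forms on $C_c^\infty(U_i)$. Consider the functions $f\in C_c^\infty(\prod U_i)$ which are supported in a fixed compact set and are annihilated by each $\ell_i$, acting in the $i$-th variable. They have expansions*
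$$f=\sum_{n\in\mathbb Z^d}c_n(f)\,f_{1,n}\otimes\dots\otimes f_{\nu,n},\qquad\ell_i(f_{i,n})=0 .$$
*The $f_{i,n}$ do not depend on $f$, have supports in fixed compact sets, and have $C^m$ norms of polynomial growth in $n$. The $c_n$ are linear, and $|c_n(f)|\le C_N\|f\|_{C^N}(1+|n|)^{-N}$ for all $N$.*

*Proof.* Extend $f$ across the boundaries with Seeley's extension operator and expand it in a Fourier series on a large torus. Multiply by a product of cutoffs equal to $1$ on the support. Then apply in each variable the projection $g\mapsto g-\ell_i(g)b_i$, where $\ell_i(b_i)=1$. These operations fix $f$. ∎

**Proof of Proposition 2.1.**

*Step 1: boundedness.* For $f,g\in\mathcal D_0$ and $u\in C_c^\infty(G)$,
$$\|\alpha_rf*\alpha_{r'}g\|_1\le C\mu(r/r'),\qquad\|\alpha_rf*u\|_2\le C\mu(r)^{1/2}.\tag{3.1}$$
For $\nu=1$, the first bound follows from the vanishing of the integrals and the mean value theorem. So does the second when $r\le1$. For $r\ge1$, use $\|\alpha_rf\|_2\le Cr^{-1/2}$. The general case follows by expansion into tensor products.

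So the integral $K(f)*u$ converges absolutely in $L^2$, and $K(f)$ is bounded by the Cotlar–Stein lemma. It commutes with dilations and right translations. Its adjoint is $K(f^*)$, where $f^*(v)=\overline{f(v^{-1})}$.

*Step 2: the seminorms.* For $S\subseteq\{1,\dots,\nu\}$, a subscript $S$ denotes a product over $i\in S$. Let $\Omega_i=\{|v_i|>3\}$. Fix homogeneous bases of left-invariant vector fields on the $G_i$. Let $\mathcal U_{S,m}$ be the set of products $\prod_{i\in S}D_i$, where $D_i$ is a monomial of length $\le m$ on $G_i$.

Let $T$ be a bounded operator commuting with dilations and right translations. Define $p_{S,m}(T)$ as the best constant in
$$\sum_{D\in\mathcal U_{S,m}}\|DTu\|_{L^2(\Omega_S\times G_{S^c})}\le p_{S,m}(T)\|u\|_2,\qquad\operatorname{supp}u\subseteq B_S\times G_{S^c}.$$
Thus $p_{\emptyset,m}$ is the operator norm. Let $\Sigma'$ be the space of such $T$ for which all $p_{S,m}(T)$ are finite. It contains $1$. It is complete because the seminorms are lower semicontinuous for the operator norm.

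Replace $(B_i,\Omega_i)$ by a pair $(B_i',\Omega_i')$ with $B_i'$ compact, $\Omega_i'$ open and $B_i'\cap\overline{\Omega_i'}=\emptyset$. We claim that the new seminorm is at most $Cp_{S,m}$. For small $\epsilon$, one has $\Omega_i'\subseteq\alpha_\epsilon(\Omega_i)g$ for all $g\in B_i'$. Finitely many of the sets $\alpha_\epsilon(B_i)g$, $g\in B_i'$, cover $B_i'$, and we split $u$ accordingly. The maps $v\mapsto\alpha_\epsilon(v)g$ commute with $T$ and preserve the span of $\mathcal U_{S,m}$. The claim follows.

We now prove the tame estimate
$$p_{S,m}(T_1T_2)\le C\sum_{S'\sqcup S''=S}p_{S',m}(T_1)\,p_{S'',m}(T_2).\tag{3.2}$$
Let $\theta_i\in C_c^\infty(G_i)$ equal $1$ for $|v_i|\le3/2$ and $0$ for $|v_i|\ge2$. Insert $1=\sum\theta_{S'}(1-\theta)_{S''}$ between $T_1$ and $T_2$. In each term write $D=D'D''$ with $D'\in\mathcal U_{S',m}$ and $D''\in\mathcal U_{S'',m}$. Left-invariant vector fields generate right translations, so they commute with $T_1$. Hence
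$$DT_1T_2u=\sum D'T_1\,\theta_{S'}\,D''\big((1-\theta)_{S''}T_2u\big).$$
By the claim, $\|D''((1-\theta)_{S''}T_2u)\|_2\le Cp_{S'',m}(T_2)\|u\|_2$. By the claim again, $D'T_1\theta_{S'}$ maps $L^2$ to $L^2(\Omega_S\times G_{S^c})$ with norm at most $Cp_{S',m}(T_1)$. This proves (3.2), so $\Sigma'$ is a Fréchet algebra.

*Step 3: $K$ maps $\mathcal D_0$ continuously to $\Sigma'$.* Let $\nu=1$, and let $q$ be the homogeneous dimension. Away from $0$, $K(f)$ is a smooth function homogeneous of degree $-q$. Its left-invariant derivatives are therefore square integrable outside any neighbourhood of $0$. Hence $D_v[K(f)(vw^{-1})]$ is a Hilbert–Schmidt kernel on $\Omega\times B$, with norm controlled by a $C^N$ norm of $f$.

For general $\nu$, the seminorms of a tensor product are bounded by products of one-parameter seminorms. So Lemma 3.1 applies.

*Step 4: the section.* Choose $\beta_i\in C_c^\infty(G_i)$ with integral $1$. For a distribution $u$ on $G$ put
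$$\Pi_iu=\theta_iu-\beta_i\otimes\int\theta_iu\,dv_i .$$
An element of $\Sigma'$ is convolution by a dilation-invariant distribution $T$. Define $\kappa(T)=\prod_i(E_i\Pi_i)\,T$. This distribution has support in a fixed compact set, and its integral in each variable vanishes.

We show that it is smooth. Let $\theta_i'$ be the derivative of $\theta_i$ along the Euler vector field. It vanishes near $0$. Since $E_iT=0$,
$$\kappa(T)=(-1)^\nu\sum_S\theta'_ST_S\otimes\bigotimes_{i\notin S}E_i\beta_i,\qquad T_S=\int\theta_{S^c}T\,dv_{S^c}.$$
So it suffices to show that $T_S$ is smooth on $\prod_{i\in S}(G_i\setminus0)$. By dilation invariance, it suffices to do so near each $v\in\Omega_S$.

Apply $T$ to $u\otimes\check\theta_{S^c}$, where $\check\theta(w)=\theta(w^{-1})$ and $u$ is a test function supported in $B_S$. Left-invariant derivatives in the variables of $S^c$ commute with $T$. So all left-invariant derivatives of the result are bounded in $L^2(\Omega_S\times G_{S^c})$ by multiples of $\|u\|_2$. Sobolev's inequality at the point $(v,0)$ gives
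$$|D(T_S*u)(v)|\le C_{D}\|u\|_2$$
for every left-invariant $D$ on $G_S$. Now $(DT_S)*u$ is a finite sum of terms $D'(T_S*(cu))$, with $D'$ left-invariant and $c$ a matrix coefficient of the adjoint action. By duality, $DT_S$ is square integrable on a fixed neighbourhood of $v$, for every $D$. So $T_S$ is smooth there.

Thus $\kappa$ maps $\Sigma'$ to $\mathcal D_0$, and it is continuous by the closed graph theorem.

Let $\alpha^i$ denote dilation in the $i$-th variable. If $E_iu=0$, then in the sense of distributions
$$\int_\epsilon^R\alpha^i_tE_i\Pi_iu\,\frac{dt}t=\alpha^i_R\Pi_iu-\alpha^i_\epsilon\Pi_iu\longrightarrow u\qquad(\epsilon\to0,\ R\to\infty).$$
Indeed $\alpha_R^i(\theta_iu)=(\theta_i\circ\alpha^i_{1/R})u\to u$ and $\alpha^i_R\beta_i\to0$, while $\alpha_\epsilon^i\Pi_iu\to0$ because $\int\Pi_iu\,dv_i=0$. Applying this in each variable gives $K\kappa(T)=T$. Hence $\Sigma'=\Sigma$, and (i) holds.

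*Step 5: proof of (ii).* The operator $F_i=\Pi_i\int_1^\infty\alpha^i_t\,dt/t$ is continuous from $\mathcal D_0$ to itself. Let $\nu=1$ and $u=\int_0^1\alpha_tf\,dt/t$. This distribution is supported in $B$ and has integral $0$, so $\Pi u=u$. Also $Eu=f$. Therefore $\kappa K(f)=f+EFf$. By Lemma 3.1, in general
$$\kappa K(f)=\prod_i(1+E_iF_i)f .$$
Expanding the product gives (ii). ∎

**Proof of Proposition 2.2.** Fix $m$ and a finite family $Y$ of vector fields spanning $TM$. Put
$$q_{S,j}(b)=\sum_{|\beta|\le j}\sup_xp_{S,m}(Y^\beta b(x)).$$
By (3.2) and the Leibniz rule,
$$q_{S,j}(bb')\le C\sum_{S'\sqcup S''=S}\ \sum_{j'+j''=j}q_{S',j'}(b)\,q_{S'',j''}(b').$$
So $\sum_Sq_{S,j}$ is submultiplicative up to a constant, and the exponential series converges in $\mathcal B$.

Let $N_{S,j}(s)=q_{S,j}(e^{isa})$. Since $e^{isa(x)}$ is unitary, $N_{\emptyset,0}=1$. Suppose that polynomial growth is known for smaller values of $|S|+j$. Taking $b=b'=e^{isa}$ gives
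$$N_{S,j}(2s)\le2CN_{S,j}(s)+C'(1+|s|)^L$$
for some $C'$ and $L$. Iterating over dyadic intervals shows that $N_{S,j}$ grows polynomially. ∎

### 3.2 Proofs of the results in Section 2.2

Multiplying $f\in\mathcal E$ by $\rho(t)$ changes $I(f)$ by a smoothing operator and does not change $K(f)$. So we can make supports in $t$ as small as we wish. By (1.3), replacing $f$ by $f^r$ changes neither $I(f)$ nor $K(f)$. So we can also make the support in $v$ small.

Let $J(v,x)$ be the Jacobian of $e^v$ at $x$. Then $\mathrm{Op}_t(f)^*=\mathrm{Op}_t(f^*)$, where
$$f^*(v,x,t)=\overline{f(-v,e^{\alpha_tv}x,t)}\,J(\alpha_tv,x).$$
When $t_i=0$, the vector $\alpha_tv$ does not depend on $v_i$. So this operation preserves $\mathcal E^\tau$, and
$$I(f)^*=I(f^*),\qquad K(f^*)=K(f)^*.\tag{3.3}$$

For $\lambda\in[0,1]^\nu$, let $\lambda_S$ have coordinates $\lambda_i$ for $i\in S$ and $1$ otherwise. The next lemma follows the proof of [M, Lemma 5.1.1]. What we add is the control of the conditions $(C_i)$ and of the value at $t=0$.

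**Lemma 3.2.** *Let $f,g\in\mathcal D$ have supports in $t$ which are small enough in terms of their supports in $v$. There are $h_{S,\lambda}\in\mathcal D$, smooth in $\lambda\in[0,1]^\nu$ and supported in a common compact set, such that*
$$\mathrm{Op}_{\lambda_St}(f)\,\mathrm{Op}_{\lambda_{S^c}t}(g)=\mathrm{Op}_t(h_{S,\lambda}),\qquad(h_{S,\lambda})_x=\alpha_{\lambda_S}f_x*\alpha_{\lambda_{S^c}}g_x.\tag{3.4}$$
*If $f\in\mathcal E^\tau$ and $g\in\mathcal E^{\tau'}$, then*
$$\|\mathrm{Op}_r(f)\mathrm{Op}_{r'}(g)\|_{L^p\to L^p}\le C\mu(r/r'),\tag{3.5}$$
*and there is $h\in\mathcal E^{\tau+\tau'}$ with $I(f)I(g)=I(h)$ and $K(f)K(g)=K(h)$.*

*Proof.* Put $r=\lambda_St$ and $r'=\lambda_{S^c}t$, so that $t=\max(r,r')$. Let $h_{S,\lambda}(\cdot,x,t)$ be the push-forward of the density
$$f(v,e^{\alpha_{r'}w}x,r)\,g(w,x,r')\,dv\,dw$$
by the map
$$(v,w)\mapsto\psi(\alpha_{\lambda_S}v,\alpha_{\lambda_{S^c}}w,x,t).$$
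In each factor $G_i$, one of the two variables is not dilated. So this map is a submersion at $t=0$, for all $\lambda\in[0,1]^\nu$. By compactness, it remains a submersion on the support for small $t$. Hence $h_{S,\lambda}$ is smooth in all variables, and (3.4) follows from (F1).

Let $f\in\mathcal E^\tau$ and $g\in\mathcal E^{\tau'}$. Then $h_{S,\lambda}$ is divisible by $t^{\tau+\tau'}$. We examine three kinds of faces.

- If $t_i=0$, the map taken modulo $V_i$ does not depend on $v_i$, by (1.4). Since $r_i=0$, condition $(C_i)$ for $f$ gives $(C_i)$ for $h_{S,\lambda}$.
- If $\lambda_i=0$ with $i\in S$, the map does not depend on $v_i$, and $r_i=0$. So $h_{S,\lambda}=0$.
- If $\lambda_i=0$ with $i\notin S$, neither the map nor $e^{\alpha_{r'}w}x$ depends on $w_i$, and $r'_i=0$. So $h_{S,\lambda}=0$, by $(C_i)$ for $g$.

Thus $h_{S,\lambda}/\lambda^{\underline1}$ is a smooth family in $\mathcal E^{\tau+\tau'}$. This gives (3.5), and allows us to define
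$$h=\sum_S\int_{]0,1]^\nu}h_{S,\lambda}\,d^\times\lambda\in\mathcal E^{\tau+\tau'}.$$
Up to a null set, the $2^\nu$ substitutions $(r,r')=(\lambda_St,\lambda_{S^c}t)$ partition $]0,\infty[^{2\nu}$, and $d^\times r\,d^\times r'=d^\times\lambda\,d^\times t$. So the first identity in (3.4) gives $I(f)I(g)=I(h)$. The second gives $K(f)K(g)=K(h)$, the double integral being weakly absolutely convergent by (3.1). ∎

**Lemma 3.3.** *Let $D\in\mathrm{DO}^l$, and let $f\in\mathcal E^{\tau+l}$ have small support in $t$. Then $D\,\mathrm{Op}_t(f)=\mathrm{Op}_t(f')$ for some $f'\in\mathcal E^\tau$.*

*Proof.* Multiplication by a function $c$ replaces $f$ by $c(e^{\alpha_tv}x)f$, and this preserves every $\mathcal E^\tau$. It remains to treat $l=de_i$ and $D=X^{\rm tr}$, the transpose of $X=\natural(v_0)$, where $v_0\in V_i$ has degree $d$. Indeed $X^{\rm tr}+X$ is a function.

Write $f=t_i^dg$. Then $g$ is divisible by $t^\tau$ and satisfies $(C_j)$ for $j\ne i$. Let $g_\epsilon$ be the push-forward of $g\,dw$ by $w\mapsto\psi(\epsilon v_0,w,x,t)$. By (1.4), $g_\epsilon$ satisfies $(C_j)$ for $j\neq i$. Also by (1.4), at $t_i=0$ its integral over $V_i$ does not depend on $\epsilon$. Hence $f'=\partial_\epsilon g_\epsilon|_{\epsilon=0}$ is in $\mathcal E^\tau$.

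Passing from $g$ to $g_\epsilon$ in (1.1) amounts to composing $\varphi$ with the flow of $X$ at time $\epsilon t_i^d$. So $\mathrm{Op}_t(f')=t_i^dX^{\rm tr}\mathrm{Op}_t(g)=X^{\rm tr}\mathrm{Op}_t(f)$. ∎

**Proof of Proposition 2.3.** If $\tau\succeq\underline1$, then $\mathcal E^\tau=t^\tau\mathcal D$. In (1.2) with $k=-\tau$ one has $l+\tau\succeq\underline1$. So Lemma 3.3, applied to $t^{l+\tau}g$, gives the inclusion $\subseteq$ in (i). If $\Re k=0$, then $l\succeq\underline1$, and the same lemma applied to $t^lg$ gives (ii).

For $\tau\succeq\underline1$, the inclusion $\supseteq$ is (1.2) with $l=0$. For general $\tau$, use $1\in\Psi^0(M)$. By (1.2), $1\equiv\sum_jD_jI(g_j)$ with $D_j\in\mathrm{DO}^{l_j}$, $g_j\in\mathcal E^{l_j}$ and $l_j\succeq\underline1$. Let $f\in\mathcal E^\tau$. By Lemma 3.2 and the case just treated, $I(g_j)I(f)\in\Psi^{-l_j-\tau}(M)$. Hence
$$I(f)\equiv\sum_jD_jI(g_j)I(f)\in\Psi^{-\tau}(M).\qquad∎$$

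**Proof of Theorem 2.4.** We claim that
$$I(f)-\mathrm{Op}(K(f))\in\mathcal J_1,\qquad\forall f\in\mathcal E.\tag{3.6}$$
We may assume that the support of $f$ in $v$ lies in the interior of $B$. Put $f^{(i)}(v,x,t)=f(v,x,t_1,\dots,t_i,0,\dots,0)$. Each $\rho f^{(i)}$ satisfies all the conditions $(C_j)$, and $\rho(f^{(i)}-f^{(i-1)})\in\mathcal E^{e_i}$. By Proposition 2.3, $I(f)-I(\rho f^{(0)})\in\mathcal J_1$.

By Proposition 2.1(ii), $\kappa K(f)-f^{(0)}=\sum_iE_ih_i$, where $h_i(v,x)$ is smooth and $\rho h_i\in\mathcal E$. As $h_i$ does not depend on $t$, formula (1.1) gives $\mathrm{Op}_t(E_ih_i)=t_i\partial_{t_i}\mathrm{Op}_t(h_i)$. Integrating by parts,
$$I(\rho E_ih_i)=-I\big(t_i(\partial_{t_i}\rho)h_i\big)\equiv0 .$$
The boundary term vanishes by $(C_i)$. This proves (3.6).

Surjectivity follows from (3.6) and Proposition 2.3. Compatibility with products and adjoints follows from (3.6), Lemma 3.2, (3.3) and $K\kappa=\mathrm{Id}$. A surjective homomorphism of unital algebras preserves the unit. ∎

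### 3.3 Proofs of the results in Section 2.3, and of Theorem A(i)

**Proof of Theorem B.** We first put topologies on the $\mathcal J_n$. Call *weak* the topology defined by the matrix coefficients between smooth functions. By Proposition 2.3 and the first paragraph of Section 3.2, $\mathcal J_n$ is the image of a Fréchet space under a weakly continuous linear map. This space is the direct sum of $C^\infty(M\times M)$ and of the parts of the $\mathcal E^\tau$, $|\tau|=n$, supported in $B\times M\times\operatorname{supp}\rho$. Give $\mathcal J_n$ the quotient topology. It is Fréchet and finer than the weak topology.

Composition is separately weakly continuous. By the closed graph and Banach–Steinhaus theorems, the following maps are therefore continuous:

- the products $\mathcal J_n\times\mathcal J_{n'}\to\mathcal J_{n+n'}$ and the adjoint on $\mathcal J_n$;
- the map $\mathrm{Op}:\mathcal B\to\mathcal J_0$;
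- the inclusions $\mathcal J_{n+1}\subseteq\mathcal J_n\subseteq\mathcal L(L^2)$, and the inclusions $\mathcal J_n\subseteq C^m(M\times M)$ of (F3).

By Theorem 2.4, there is $a\in\mathcal B$ with $T-\mathrm{Op}(a)\in\mathcal J_1$. Replacing $a$ by $(a+a^*)/2$, we assume $a=a^*$. Put
$$Z(s)=e^{isT},\qquad U(s)=1+\mathrm{Op}(e^{isa}-1),\qquad R(s)=iTU(s)-U'(s).$$
By Proposition 2.2, $U$ is tempered in $\mathcal J_0$. Moreover
$$R(s)=iT(1-\mathrm{Op}(1))+i\big(T\,\mathrm{Op}(e^{isa})-\mathrm{Op}(ae^{isa})\big).$$
By Theorem 2.4, the first term is in $\mathcal J_1$, and the linear map $b\mapsto T\,\mathrm{Op}(b)-\mathrm{Op}(ab)$ sends $\mathcal B$ to $\mathcal J_1$. This map is continuous by the closed graph theorem. So $R$ is tempered in $\mathcal J_1$.

For two paths, put $(A\star A')(s)=\int_0^sA(s-s')A'(s')\,ds'$ and $A^\dagger(s)=A(-s)^*$. The product $\star$ is associative, and $(A\star A')^\dagger=-A'^\dagger\star A^\dagger$. It sends tempered paths in $\mathcal J_n$ and $\mathcal J_{n'}$ to a tempered path in $\mathcal J_{n+n'}$.

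Since $U(0)=1$, Duhamel's formula reads $Z=U+Z\star R$. Iterating,
$$Z=U_n+Z\star R_n,\qquad U_n=\sum_{j<n}U\star R^{\star j},\qquad R_n=R^{\star n},$$
where the term $j=0$ is $U$. Since $Z^\dagger=Z$, we also have $Z=U_n^\dagger-R_n^\dagger\star Z$. Substituting the second identity in the first,
$$Z-U_n=U_n^\dagger\star R_n-R_n^\dagger\star Z\star R_n.\tag{3.7}$$

Fix $m$, and take $n$ with $\mathcal J_n\subseteq C^m(M\times M)$. The first term on the right of (3.7) is tempered in $\mathcal J_n$. For the second, let $A,A'$ have $C^m$ kernels. Then $A^*Z(s)A'$ has the kernel
$$(y,x)\mapsto\langle A(\cdot,y),Z(s)A'(\cdot,x)\rangle_{L^2}.$$
As $Z(s)$ is unitary, the $C^m$ norm of this kernel is at most $C\|A\|_{C^m}\|A'\|_{C^m}$. So $Z-U_n$ is tempered in $C^m(M\times M)$.

Since $T$ is bounded, we may assume that $\phi$ has compact support. Then $\phi(T)=\int\hat\phi(s)Z(s)\,ds$ for a Schwartz function $\hat\phi$. The integrals
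$$Q_j=\int\hat\phi(s)\,(U\star R^{\star j})(s)\,ds$$
converge in $\mathcal J_j$, and we have shown that $\phi(T)-\sum_{j<n}Q_j\in C^m(M\times M)$. Let $Q\in\Psi^0(M)$ be an asymptotic sum of the $Q_j$, as in (F3). Then $\phi(T)-Q$ has a $C^m$ kernel for every $m$. Hence $\phi(T)\in\Psi^0(M)$. ∎

**Proof of Corollary 2.5.** (i) The non-zero spectrum of $T^*T$ is bounded away from $0$. Take $\phi$ smooth, equal to $1/s$ on this part of the spectrum. Put $T'=\phi(T^*T)T^*$. Then $T'\in\Psi^0(M)$ and $\Pi_T=1-T'T$. If the range of $\Pi_T$ is finite dimensional, it equals its dense subspace $\Pi_T(C^\infty(M))$. It then consists of smooth functions, so $\Pi_T$ is smoothing.

(ii) Apply (i) to $P\Lambda_{-k}$, which is invertible on $L^2$. ∎

**Proof of Theorem A(i).** Suppose first that $M$ is compact. Put $P_0=\Lambda_{-k}P$ and $T=P_0^*P_0$. Then $\Gamma(T)=\Gamma(P)$.

Choose a classical operator $\chi$ of order $0$ which is elliptic outside $\Gamma(P)$ and satisfies $\mathrm{WF}'(\chi)\cap\Gamma'=\emptyset$. By (F5), all the symbols of $T+\chi^*\chi$ in the extended calculus are injective. By (F7), the essential spectrum of this non-negative operator lies in $[\epsilon,\infty[$ for some $\epsilon>0$. The symbol of $\chi$ vanishes on $\Gamma'$. So (F4) and (F5) give
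$$\sigma^0(T,\pi,x)\ge\epsilon,\qquad\forall(\xi,x)\in\Gamma',\ \pi\in\widehat{\mathrm{HN}}_{(\xi,x)}.\tag{3.8}$$

Take $\phi_1,\phi_2\in C_c^\infty(]-\epsilon,\epsilon[)$ with $\phi_1=1$ near $0$ and $\phi_2=1$ on $\operatorname{supp}\phi_1$. Let $\phi(s)=(1-\phi_1(s))/s$. By Theorem B,
$$Q=\phi(T)P_0^*\Lambda_{-k}\in\Psi^{-k}(M),\qquad\text{and}\qquad QP=1-\phi_1(T).$$

It remains to locate $\mathrm{WF}'(\phi_1(T))$. By Theorem B again, $A=1-\phi_2(T)$ is in $\Psi^0(M)$. It satisfies $A\phi_1(T)=0$. Representations of a $C^*$-algebra commute with functional calculus, so by (3.8) the symbols of $A$ over $\Gamma'$ equal $1$. Thus $\Gamma'\subseteq\Gamma(A)$.

Choose a classical $\chi'$ of order $0$, elliptic outside $\Gamma(A)$, with $\mathrm{WF}'(\chi')\cap\Gamma'=\emptyset$. By (F7) and Corollary 2.5, there is $A'$ in the extended calculus with $A'(A^*A+\chi'^*\chi')\equiv1$. Therefore
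$$\phi_1(T)\equiv A'\chi'^*\chi'\phi_1(T).$$
By (F2), $\mathrm{WF}'(\phi_1(T))\subseteq\mathrm{WF}'(\chi')$. This settles the compact case.

For general $M$, take a locally finite cover by relatively compact open sets $U_j$ as in (F6). Choose $\varphi_j,\varphi_j',\varphi_j''\in C_c^\infty(U_j)$ with $\sum\varphi_j=1$, $\varphi_j'=1$ near $\operatorname{supp}\varphi_j$, and $\varphi_j''=1$ near $\operatorname{supp}\varphi_j'$. Regard $P_j=\varphi_j''P\varphi_j''$ as an operator on the sphere. Let $Q_j$ be given by the compact case, for the part of $\Gamma'$ over $\operatorname{supp}\varphi_j$. Then $Q=\sum\varphi_jQ_j\varphi_j'$ is in $\Psi^{-k}(M)$. All the kernels are smooth off the diagonal, so
$$QP-1\equiv\sum_j\varphi_j(Q_jP_j-1)\varphi_j'' .$$
Hence $\mathrm{WF}'(QP-1)$ does not meet $\Gamma'$.

Finally, suppose that $\Gamma'\subseteq\Gamma(P^*)$. Taking adjoints gives $Q'\in\Psi^{-k}(M)$ with $\mathrm{WF}'(PQ'-1)\cap\Gamma'=\emptyset$. The identity $Q-Q'=Q(1-PQ')+(QP-1)Q'$ shows that $\mathrm{WF}'(Q-Q')\cap\Gamma'=\emptyset$. So the same holds for $PQ-1$. ∎

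### 3.4 Proofs of the results in Section 2.4, and of Theorem A(ii)

**Proof of Theorem 2.6.** By (F2) and (F6), we may assume that $M$ is compact and connected. For (i), by Proposition 2.3, it suffices to bound
$$T=\int t^{-k}\mathrm{Op}_t(f)\,d^\times t,$$
where $f\in\mathcal E$ has small support in $t$. This operator is bounded on $L^2$, by (3.5) and the Cotlar–Stein lemma.

*One parameter.* Let $Y_j$ be the images under $\natural$ of a homogeneous basis of $V$, with degrees $d_j$. They span $TM$, and $[Y_i,Y_j]$ is a smooth combination of the $Y_l$ with $d_l\le d_i+d_j$. Let $\varrho(x,y)$ be the infimum of the $\epsilon$ for which $x$ and $y$ are joined in unit time by a path with velocity $\sum c_jY_j$, $|c_j|<\epsilon^{d_j}$. By [NSW], $\varrho$ is a metric and $dx$ is doubling for it.

Let $k_t(y,x)$ be the kernel of $\mathrm{Op}_t(f)$. It is supported in $\varrho(x,y)\le Ct$. By Lemma 3.3, applied to the adjoint, $t^{d_j}(Y_j)_xk_t$ is the kernel of $\mathrm{Op}_t(f_j)$ for some $f_j\in\mathcal D$. So $\int|(Y_j)_xk_t(y,x)|\,dy\le Ct^{-d_j}$.

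Put $\epsilon=\varrho(x,x')$. Integrating along a path from $x$ to $x'$ gives
$$\int|k_t(y,x)-k_t(y,x')|\,dy\le C'\epsilon/t\qquad\text{for }t\ge\epsilon/C .$$
Smaller $t$ do not contribute in the region $\varrho(x,y)>2\epsilon$. Hence
$$\int_{\varrho(x,y)>2\epsilon}|T(y,x)-T(y,x')|\,dy\le C'\int_{\epsilon/C}^\infty\frac\epsilon t\,\frac{dt}t=CC'.$$
This is Hörmander's condition. By [CW, Chapter III, Théorème 2.4], $T$ is bounded on $L^p$ for $1<p\le2$. The adjoint has the same form, so this holds for all $1<p<\infty$. By the closed graph theorem, for a fixed support the norm is bounded by a multiple of some $\|f\|_{C^N}$.

*Several parameters.* Iterating $\psi$ gives a map $\Theta(v,x,t)$ with
$$e^{\alpha_t\Theta(v,x,t)}x=e^{\alpha_tv_1}\cdots e^{\alpha_tv_\nu}x,\qquad\Theta(v,x,0)=v.$$
For small $t$, the map $\Theta(\cdot,x,t)$ is a diffeomorphism from a large product of balls onto an open set containing the support of $f$. Let $g\,dv$ be the pull-back of $f\,dv$. By (1.4), when $t_i=0$ the map $\Theta$ descends to $V/V_i$. The induced map is close to the identity, so it is again an embedding. Hence $g$ satisfies $(C_i)$.

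Apply Lemma 3.1 in the variables $(v_i,t_i)$, with $\ell_i(h)=\int h(v_i,0)\,dv_i$. We get $g=\sum_nc_n(x)\prod_ig_{i,n}(v_i,t_i)$. By (1.1),
$$T=\sum_nT_{1,n}\cdots T_{\nu,n}\,c_n,\qquad T_{i,n}=\int_0^\infty t^{-k_i}\mathrm{Op}_t(g_{i,n})\,\frac{dt}t .$$
Here $T_{i,n}$ is associated with the one-parameter structure $(\mathcal F^{de_i})_d$. Its norm on $L^p$ grows polynomially in $n$, while $\|c_n\|_\infty$ decreases rapidly. This proves (i).

For (ii), the operators $\Lambda_k\Lambda_{\Re k}^{-1}$, and $A\Lambda_k^{-1}$ for $A\in\Psi^{\Re k}(M)$, have imaginary order by Corollary 2.5. So (i) gives $H^{\Re k,p}=\Lambda_k^{-1}L^p$. The mapping property follows by applying (i) to $\Lambda_sP\Lambda_{s+k}^{-1}$. The inclusion of wave-front sets then follows from (F2). ∎

For Theorem 2.7 we need a lemma on representations. The invariant functional used in its proof comes from the theory of monomial representations, see [F].

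**Lemma 3.4.** *Let $H\subseteq G$ be a closed connected subgroup, and $\Xi$ the action of $G$ on $L^p(G/H)$ by translations. Let $\pi$ be an irreducible unitary representation whose orbit meets $\mathfrak h^\perp$, and let $0\ne\zeta\in C^\infty(\pi)$. There is an equicontinuous family of linear maps $J_\epsilon:C^\infty(\pi)\to L^p(G/H)$, $0<\epsilon\le1$, such that $\|J_\epsilon\zeta\|_p=1$ and*
$$\lim_{\epsilon\to0}\|\Xi(b)J_\epsilon\zeta'-J_\epsilon\pi(b)\zeta'\|_p=0,\qquad\forall b\in C_c^\infty(G),\ \zeta'\in C^\infty(\pi).$$

*Proof.* Realize $\pi$ by induction from a polarizing subgroup $H'$ at a point $\ell\in\mathfrak h^\perp$ of its orbit. The smooth vectors are the functions on $G$ which transform under $H'$ by the character of $\ell$ and are Schwartz modulo $H'$ [CG, Corollary 4.1.2]. They are right invariant under $H\cap H'$, because $\ell$ vanishes on $\mathfrak h$. Put
$$\Phi(\zeta')=\int_{H/(H\cap H')}\zeta'(h)\,dh .$$
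Orbits of unipotent groups on affine varieties are closed, so $H/(H\cap H')$ is a closed algebraic subvariety of $G/H'$. Hence $\Phi$ is a continuous linear form on $C^\infty(\pi)$. It is $H$-invariant. It is non-zero, as one sees on a bump function at the base point.

Let $u_{\zeta'}(gH)=\Phi(\pi(g)^{-1}\zeta')$. Let $|g|$ be the distance to the identity for a left-invariant Riemannian metric, and $|gH|=\inf_{h\in H}|gh|$. The adjoint action is polynomial, so $|u_{\zeta'}(y)|\le C_{\zeta'}(1+|y|)^L$, with $L$ independent of $\zeta'$. Moreover $u_{\pi(b)\zeta'}=\Xi(b)u_{\zeta'}$ for $b\in\mathcal S(G)$.

By Howe's theorem [Ho], every operator with a Schwartz kernel is of the form $\pi(b)$ with $b\in\mathcal S(G)$. In particular $\pi(\mathcal S(G))\zeta=C^\infty(\pi)$. Since $\Phi\neq0$, it follows that $u_\zeta\ne0$.

Let $m_\epsilon(y)=(1+\epsilon|y|)^{-N}$. The space $G/H$ has polynomial volume growth, so for large $N$ all the functions $m_\epsilon u_{\zeta'}$ are in $L^p$. The triangle inequality gives
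$$|1-m_\epsilon(y)/m_\epsilon(g^{-1}y)|\le C\epsilon(1+|g|)^N .$$
By Minkowski's inequality, for $b\in\mathcal S(G)$,
$$\|\Xi(b)(m_\epsilon u_{\zeta'})-m_\epsilon u_{\pi(b)\zeta'}\|_p\le C_b\,\epsilon\,\|m_\epsilon u_{\zeta'}\|_p.\tag{3.9}$$

Define $J_\epsilon\zeta'=m_\epsilon u_{\zeta'}/\|m_\epsilon u_\zeta\|_p$. Every smooth vector is of the form $\pi(b)\zeta$. So (3.9), applied to $\zeta$, shows that the $J_\epsilon$ are pointwise bounded. They are equicontinuous by the Banach–Steinhaus theorem. The limit now follows from (3.9). ∎

**Proof of Theorem 2.7.** Smoothing operators can be absorbed in the last term of (2.1). So we may assume that $T_a=I(f_a)$ for $a=1,2$, where $f_a\in\mathcal E$ satisfies (1.5) and has support in $t$ as small as we need. Suppose that both symbols annihilate some $0\neq\zeta\in C^\infty(\pi)$.

*Step 1: a decomposition of $\zeta$.* For each $i$, consider the last term of the lower central series of $V_i$ on which $d\pi$ is not zero. By Schur's lemma it acts by scalars. So some $v_i\in V_i$ acts by a non-zero scalar, and $\zeta$ is a multiple of $d\pi(v_1)\cdots d\pi(v_\nu)\zeta$.

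By the Dixmier–Malliavin theorem [DM], $\zeta$ is a finite sum of vectors $\pi(g)\zeta'$ with $g\in C_c^\infty(G)$ and $\zeta'$ smooth. Differentiating $g$ along $v_1,\dots,v_\nu$ gives an element of $\mathcal D_0$. Hence
$$\zeta=\sum_j\pi(g_j)\zeta_j,\qquad g_j\in\mathcal D_0,\quad\zeta_j\in C^\infty(\pi).$$

*Step 2: from $M$ to a tangent cone.* Let $H$ be a tangent cone at $x$ as in (F8). Choose $(x_n,t_n)\in M\times\,]0,\infty[^\nu$ converging to the unit $(H,x,0)$. For $h\in\mathcal D$, let $\bar h\in C_c^\infty(G/H)$ be the push-forward of $h_x$.

By (F8), the push-forwards of $h\,dv$ form a smooth compactly supported family of densities on the source fibres of $\mathbb G$. Over $(x_n,t_n)$ this family is $\mathrm{Op}_{t_n}(h)\delta_{x_n}$, and over $(H,x,0)$ it is $\bar h$. Divide it by the positive family in (F8) and take the fibrewise $L^p$ norm. This norm is continuous on the unit space, because the source map is a submersion. So there are constants $c_n>0$, independent of $h$, such that
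$$c_n\|\mathrm{Op}_{t_n}(h)\delta_{x_n}\|_{L^p(M)}\longrightarrow\|\bar h\|_{L^p(G/H)}.\tag{3.10}$$

Let $u_j\in C_c^\infty(G/H)$, and choose $h_j\in\mathcal D$ with $\bar h_j=u_j$. Put
$$u=\sum_j\Xi(g_j)u_j,\qquad w_n=c_n\sum_j\mathrm{Op}_{t_n}(\rho g_j)\,\mathrm{Op}_{t_n}(h_j)\,\delta_{x_n}.$$
By (3.4) with $\lambda=\underline1$, and (3.10), $\|w_n\|_p\to\|u\|_p$. The supports of the $w_n$ shrink to $x$. So $w_n\to0$ weakly in $L^p$, and $\|w_n\|_{W^{-1,p}}\to0$ by Rellich's theorem.

For a compact box $\Delta\subseteq\,]0,\infty[^\nu$ put
$$b_{a,\Delta}=\int_\Delta\alpha_r(f_a)_x\,d^\times r\in C_c^\infty(G),\qquad e(\Delta)=\int_{r\notin\Delta}\mu(r)\,d^\times r.$$
We split the integral $T_aw_n=\int\mathrm{Op}_{rt_n}(f_a)w_n\,d^\times r$ in two. By (1.3), (3.4) and (3.10), the norm of the part over $\Delta$ tends to $\|\Xi(b_{a,\Delta})u\|_p$. By (3.5) and (3.10), the norm of the other part has upper limit at most $Ce(\Delta)\sum_j\|u_j\|_p$. Thus (2.1) gives
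$$\|u\|_p\le C\sum_a\|\Xi(b_{a,\Delta})u\|_p+Ce(\Delta)\sum_j\|u_j\|_p,\tag{3.11}$$
with $C$ independent of $\Delta$ and of the $u_j$. By density, (3.11) holds for all $u_j\in L^p(G/H)$.

*Step 3: from the tangent cone to $\pi$.* Take $u_j=J_\epsilon\zeta_j$, with $J_\epsilon$ as in Lemma 3.4, and let $\epsilon\to0$. Then $\|u-J_\epsilon\zeta\|_p\to0$. The seminorm $q(\zeta')=\sup_\epsilon\|J_\epsilon\zeta'\|_p$ is continuous on $C^\infty(\pi)$, and (3.11) becomes
$$1\le C\sum_aq\big(\pi(b_{a,\Delta})\zeta\big)+Ce(\Delta)\sum_jq(\zeta_j).$$
For fixed $R$, the integral in (1.5) converges absolutely in $C^\infty(\pi)$, since its integrand is smooth in $r$ and vanishes on the faces $r_i=0$. So there is an exhausting sequence of boxes along which $\pi(b_{a,\Delta})\zeta\to\sigma^0(T_a,\pi,x)\zeta=0$ for $a=1,2$. Along this sequence $e(\Delta)\to0$ as well. This is a contradiction. ∎

**Proof of Theorem A(ii).** Part (i), applied to the ray through $\gamma$, gives (a)⇒(b). For (b)⇒(c), apply Theorem 2.6 to $P$ and to $Q$, and note that $\gamma\notin\mathrm{WF}(QPw-w)$. The implication (c)⇒(d) is trivial.

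Assume (d). By (F6), we may suppose that $M$ is compact. Put $T=\Lambda_sP\Lambda_{s+k}^{-1}$. By Corollary 2.5, $T\in\Psi^0(M)$, and $\Gamma(T)=\Gamma(P)$. By (d) and Theorem 2.6,
$$Tw\in L^p\implies\gamma\notin\mathrm{WF}_{0,p}(w).$$

Let $\chi$ be a classical operator of order $0$ whose principal symbol vanishes exactly on the ray through $\gamma$. Consider the Banach space of $w\in W^{-1,p}$ such that $Tw\in L^p$ and $\chi w\in L^p$, with the graph norm. For such $w$, the set $\mathrm{WF}_{0,p}(w)$ is contained in this ray, by ellipticity of $\chi$ elsewhere. It is therefore empty, and a classical microlocal partition of unity shows that $w\in L^p$.

By the closed graph theorem, (2.1) holds with $T_1=T$ and $T_2=\chi$. Apply Theorem 2.7 in the extended calculus. Write $\gamma=(\xi,x)$ and let $\pi\in\widehat{\mathrm{HN}}_\gamma$. By (F5), the symbols of $T$ and $\chi$ at $\pi\otimes e^{i\xi}$ are $\sigma^0(T,\pi,x)$ and $0$. So $\sigma^0(T,\pi,x)$ is injective on $C^\infty(\pi)$. Hence $\gamma\in\Gamma(T)=\Gamma(P)$. ∎
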